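\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{A Short Proof of the Simplex Theorem\\for Gaussian Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(X\) be a centered Gaussian vector in \(\R^n\), \(n\ge2\), whose
coordinates have variance one. Mulgund proved that
\(\PP\{\max_iX_i\le t\}\) is smallest when all correlations equal
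\(-1/(n-1)\), and that for \(t>0\) no other correlation matrix attains the
minimum. We give a short proof of both statements. Suppose that \(t>0\), that
no two coordinates coincide, and that exchanging \(X_1\) with \(X_2\) changes
the law of \(X\). We lower the probability by rotating the component
\(X_1-X_2\) of these two coordinates toward an independent Gaussian, at a
suitable speed in each. The only results quoted are Pr\'ekopa's theorem and
Plackett's formula. The argument also shows that the regular simplex is the
only local minimizer.
\end{abstract}

{\small\noindent\textbf{AI disclosure.} The argument and the text were
produced by an AI system. The proof uses no machine computation and has not
been formalized.\par}

\section{Introduction}\label{sec:introduction}

Balitskiy, Karasev, and Tsigler conjectured in 2017 that a simplex containing
a centered ball has at least the Gaussian measure of the regular simplex
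circumscribed about that ball \cite[Conjecture~3.3]{BKT}. In dimension three
this is a consequence of work of Fejes T\'oth \cite{FT}. Mulgund settled the
conjecture in September 2026 \cite{Mul}, shortly after proving a smoothed
version that resolves the Weak Simplex Conjecture of coding theory
\cite{MulWeak}. Jin, Li, Tan, and Wang then derived it from their solution of
the spherical cap conjecture \cite[Corollary~4.1]{JLTW}. This paper gives a
proof that is shorter and more elementary than either.

The problem is most conveniently stated for Gaussian maxima. If a simplex in
\(\R^{n-1}\) has unit outer normals \(v_1,\ldots,v_n\) and contains the
centered ball of radius \(t\), then it contains the polyhedron
\begin{equation}\label{eq:polyhedron}
 K=\{x:\ip{v_i}{x}\le t,\ 1\le i\le n\}.
\end{equation}
The standard Gaussian measure of \(K\) is \(\PP\{\max_iX_i\le t\}\), where the
covariance of the centered Gaussian vector \(X\) is the Gram matrix of the
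\(v_i\).

\subsection{The main result}

Let \(\cE_n\) be the set of positive semidefinite \(n\times n\) matrices
\(G=(g_{ij})\) with unit diagonal. Let \(\Delta_n\in\cE_n\) be the Gram matrix
of the regular simplex, whose off-diagonal entries all equal \(-1/(n-1)\). As
in \cite{Mul}, put
\[
 F_G(t)=\PP\Bigl\{\max_iX_i\le t\Bigr\}\quad\text{for }X\sim\cN(0,G),
 \qquad D_n(t)=F_{\Delta_n}(t).
\]
We write \(\gamma_d\) for the standard Gaussian measure on \(\R^d\) and
\(\varphi\) for the density of \(\gamma_1\).

\begin{theorem}[{Mulgund \cite[Theorem~1.1]{Mul}}]\label{thm:main}
Let \(n\ge2\) and \(G\in\cE_n\). Then \(F_G(t)\ge D_n(t)\) for all
\(t\in\R\). At any given \(t>0\), equality holds if and only if
\(G=\Delta_n\).
\end{theorem}

All the perturbations we use are small, so we obtain a little more at no cost.

\begin{theorem}\label{thm:local}
Let \(n\ge2\) and \(t>0\). The only local minimizer of \(G\mapsto F_G(t)\) on
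\(\cE_n\) is \(\Delta_n\).
\end{theorem}

\subsection{Relation to the earlier proofs}

Both earlier proofs attach a weight to each codimension-two face of \(K\),
derive a first-variation formula in these weights, and show that at a
minimizer they form a positive semidefinite matrix that annihilates \(G\).
Mulgund \cite[Sections~2--5]{Mul} continues by induction on \(n\). He
minimizes over the threshold as well as the covariance, and bounds \(F_G'(t)\)
by combining an inequality for each row of that matrix with a tangent
inequality, a dilation identity, and a summation lemma.

Jin, Li, Tan, and Wang \cite[Sections~2--3]{JLTW} avoid induction, and their
proof is the closest to ours. They show that the graph of positive weights is
connected, reflect one facet onto the hyperplane of an adjacent one, and pass
to a projective chart. There the two facets have infinite mass, and a
renormalized mass is compared by the Borell--Brascamp--Lieb inequality at its
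critical exponent. An analysis of equality, divided according to the rank,
gives \(g_{ik}=g_{jk}\). They trace the variation and the projective
reflection to the preprint \cite{JLT}, which we know only through their
account. Their theorem on caps is stronger than Theorem~\ref{thm:main}, and we
do not reprove it.

The plan of comparing two facets in order to reach \(g_{ik}=g_{jk}\) thus
appears already in \cite{JLTW}. Minimizing over \(\cE_n\), excluding repeated
coordinates, perturbing by independent noise, and applying Pr\'ekopa's theorem
to moving offsets all appear in \cite{Mul}. What we add is an explicit
perturbation of two coordinates whose effect is, to second order, the
increment of a log-concave function of one variable (Lemma~\ref{lem:flat}).
This removes the face weights, their matrix, and the regularity theory behind
them. It also removes the induction of the first proof and the projective
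chart, renormalization, and division by rank of the second.

Two further devices are classical. The use of a test function to extract a
gain from the curvature of the Gaussian weight, in Lemma~\ref{lem:unequal}, is
in the spirit of Maurey \cite{Mau} and of Bobkov and Ledoux \cite{BL}.
Decoupling a symmetric slab from the other constraints, as in
Section~\ref{sec:end}, is the idea of the Khatri--\v Sid\'ak inequality
\cite{Kha,Sid}. We use none of the results of these four papers.

\subsection{The obstacle and the idea}

Lowering correlations lowers \(F_G(t)\) \cite{Pla,Sle}, so a minimizer is
singular. At a singular matrix one must in general raise some correlations in
order to lower others, and the obstacle is to find a trade whose net effect
has a known sign.

Write \(X_1=A+\sigma Z\) and \(X_2=A-\sigma Z\), where \(Z\) is a standard
Gaussian independent of \(A\). The first two constraints confine \(Z\) to the
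interval \([-r,r]\), where \(r=(t-A)/\sigma\). In \(X_1\) and \(X_2\) only,
rotate \(Z\) toward an independent Gaussian \(N\), at speeds \(a_+\) and
\(a_-\) respectively. After time \(\eps\) the endpoints \(\pm r\) have slid by
\(a_\pm\eps N\) and drifted outward by about \(ra_\pm^2\eps^2/2\). Since
\(\varphi'(r)=-r\varphi(r)\), the drift cancels on average the effect of the
slope of \(\varphi\). We may therefore ignore the drift and pretend that \(Z\)
has the constant density \(\varphi(r)\). The same constant serves at both
endpoints because the two thresholds are equal.

With this flattened density, the mass obtained by sliding the endpoints by
\(a_\pm s\) is log-concave in \(s\). We choose the speeds so that \(s=0\) is a
critical point, hence a maximum, and then a random slide can only lose mass.
The loss is of order \(\eps^2\) unless the first two facets of \(K\) are
mirror images. If they are mirror images, an elementary argument about nested
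intervals takes over.

\subsection{Organization}

Section~\ref{sec:reduction} deduces both theorems from
Proposition~\ref{prop:pair}, a statement about one pair of coordinates.
Section~\ref{sec:rotation} defines the rotation and computes its effect, and
Section~\ref{sec:decrease} proves the proposition. Section~\ref{sec:open}
mentions a problem that the method does not reach.

\section{Reduction to a symmetry at a local minimizer}\label{sec:reduction}

We begin with three standard facts.

\begin{lemma}\label{lem:basic}
Let \(n\ge2\) and \(t>0\). The function \(G\mapsto F_G(t)\) attains its
minimum on \(\cE_n\). Every local minimizer is singular and satisfies
\begin{equation}\label{eq:distinct}
 g_{ij}<1\qquad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof}
The elements of \(\cE_n\) are the Gram matrices of unit vectors
\(v_1,\ldots,v_n\in\R^n\), and \(F_G(t)=\gamma_n(K)\) with \(K\) as in
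\eqref{eq:polyhedron}. Hyperplanes are null, so dominated convergence makes
\(\gamma_n(K)\) a continuous function on the compact set \((S^{n-1})^n\).
Hence the minimum is attained. It is positive, since \(K\) contains a ball.

Suppose \(g_{ij}=1\) with \(i\ne j\), so that \(X_i=X_j\). Replace \(X_i\) by
\(X_i\cos\theta+N\sin\theta\), where \(N\) is an independent standard Gaussian
and \(\theta>0\) is small. The old constraints all remain in force, because
\(X_j\) is unchanged. Given \(X\), the new one fails with positive
probability. Thus \(F_G(t)\) strictly decreases, and \(G\) is not a local
minimizer.

Suppose \(G\) is positive definite, and let \(p_G\) be the density of
\(\cN(0,G)\). Plackett's formula \cite{Pla} states that
\(\partial p_G/\partial g_{12}=\partial^2p_G/\partial x_1\partial x_2\), and
consequently
\[
 \frac{\partial F_G(t)}{\partial g_{12}}
 =\int_{(-\infty,t]^{n-2}}p_G(t,t,x_3,\ldots,x_n)\,dx_3\cdots dx_n>0;
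\]
for \(n=2\) the integral means \(p_G(t,t)\). A small decrease of
\(g_{12}=g_{21}\) keeps \(G\) in \(\cE_n\), so again \(G\) is not a local
minimizer.
\end{proof}

The substance of the proof is the next statement, established in
Sections~\ref{sec:rotation} and~\ref{sec:decrease}.

\begin{proposition}\label{prop:pair}
Let \(n\ge3\) and \(t>0\), and let \(G\in\cE_n\) satisfy \eqref{eq:distinct}.
If \(g_{1k}\ne g_{2k}\) for some \(k\ge3\), then there are matrices
\(G'\in\cE_n\) arbitrarily close to \(G\) with \(F_{G'}(t)<F_G(t)\).
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:local} from
Proposition~\ref{prop:pair}]
Let \(t>0\), and let \(G\) be a local minimizer. By Lemma~\ref{lem:basic} the
proposition applies under every relabeling of the coordinates, so
\(g_{ik}=g_{jk}\) whenever \(i,j,k\) are distinct. All off-diagonal entries
therefore have one value \(\rho<1\); for \(n=2\) this needs only
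\eqref{eq:distinct}. The eigenvalues of \(G\) are then \(1-\rho>0\) and
\(1+(n-1)\rho\). As \(G\) is singular, \(\rho=-1/(n-1)\) and \(G=\Delta_n\).
A global minimizer exists, so both theorems follow for \(t>0\).

If \(X\sim\cN(0,\Delta_n)\), then \(\sum_iX_i=0\) almost surely, and
\(\max_iX_i\le0\) forces \(X_1=0\). Hence \(D_n(t)=0\le F_G(t)\) for
\(t\le0\).
\end{proof}

\section{Rotating two coordinates}\label{sec:rotation}

In this section and the next, \(n\ge3\), \(t>0\), and \(G\in\cE_n\) satisfies
\eqref{eq:distinct}. Nothing is assumed about the rank of \(G\), and
\(g_{12}=-1\) is allowed. An interval \([p,q]\) is empty when \(p>q\).

\subsection{Chords and shadows}

Realize \(G\) by unit vectors in \(\R^{n-1}\times\R\), with the last axis in
the direction of \(v_1-v_2\). Since \(v_1+v_2\) is orthogonal to this axis,
\[
 v_1=(u,\sigma),\qquad v_2=(u,-\sigma),\qquad v_k=(u_k,c_k)\quad(k\ge3),
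\]
where \(\sigma>0\) and \(|u|^2+\sigma^2=1\). Note that
\begin{equation}\label{eq:ck}
 g_{1k}-g_{2k}=2\sigma c_k.
\end{equation}
We take \(X_i=\ip{v_i}{(Y,Z)}\) with independent \(Y\sim\gamma_{n-1}\) and
\(Z\sim\gamma_1\). Put
\[
 r(y)=\frac{t-\ip{u}{y}}{\sigma},\qquad
 C=\{(y,z):\ip{u_k}{y}+c_kz\le t\text{ for all }k\ge3\},
\]
and let \(C_y=\{z:(y,z)\in C\}\) be the chord of the convex set \(C\) over
\(y\). The first two constraints say that \(|Z|\le r(Y)\), and the others say
that \(Z\in C_Y\).

The facets of \(K\) with normals \(v_1\) and \(v_2\) lie on the graphs of
\(r\) and \(-r\). Their \emph{shadows} on \(\R^{n-1}\) are
\[
 P_\pm=\{y:r(y)\ge0,\ \pm r(y)\in C_y\}.
\]
These sets are defined by the nonnegativity of the affine functions
\begin{equation}\label{eq:affine}
 r(y),\qquad t-\ip{u_k}{y}\mp c_kr(y)\quad(k\ge3).
\end{equation}
At \(y_0=tu\) the functions take the values \(t\sigma\), \(t(1-g_{1k})\), and
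\(t(1-g_{2k})\), all of which are positive. It follows that \(P_+\) and
\(P_-\) are closed convex sets with \(y_0\) in their interiors. It also
follows that almost every \(y\) is \emph{generic}, by which we mean that none
of the functions \eqref{eq:affine} vanishes at \(y\). If \(y\) is generic and
\(r(y)>0\), then
\begin{equation}\label{eq:generic}
 \ind_{C_y}(z)=\ind_{P_\pm}(y)\qquad\text{for all }z\text{ near }\pm r(y).
\end{equation}

\subsection{The flattened mass}

Define a finite measure on \(\R^{n-1}\) and two positive speeds by
\[
 d\nu(y)=\varphi(r(y))\,d\gamma_{n-1}(y),\qquad a_\pm=\frac1{\nu(P_\pm)}.
\]
For \(s\in\R\), with \(|\cdot|\) denoting length, let
\[
 I_s(y)=[-r(y)+a_-s,\ r(y)+a_+s],\qquad
 \ell_s(y)=|C_y\cap I_s(y)|,\qquad
 m(s)=\int\ell_s\,d\nu.
\]
We have \(\ell_0\le2|r|\) and \(|\ell_s-\ell_0|\le(a_++a_-)|s|\), so \(m\) is
finite. Also \(m(0)>0\), because \(K\) contains a ball.

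For each generic \(y\) and all sufficiently small \(|s|\),
\[
 \ell_s(y)-\ell_0(y)=s\bigl(a_+\ind_{P_+}(y)-a_-\ind_{P_-}(y)\bigr).
\]
This follows from \eqref{eq:generic} if \(r(y)>0\), and both sides vanish if
\(r(y)<0\). By dominated convergence, every bounded measurable \(\psi\)
satisfies
\begin{equation}\label{eq:first}
 \frac d{ds}\Big|_{s=0}\int\psi\,\ell_s\,d\nu
 =\frac1{\nu(P_+)}\int_{P_+}\psi\,d\nu-\frac1{\nu(P_-)}\int_{P_-}\psi\,d\nu.
\end{equation}
In particular \(m'(0)=0\), which is the reason for our choice of speeds.

\subsection{The effect of the rotation}

Let \(N\sim\gamma_1\) be independent of \((Y,Z)\). Keep \(X_3,\ldots,X_n\),
and replace \(X_1\) and \(X_2\) by
\begin{equation}\label{eq:rotation}
 \ip{u}{Y}+\sigma Z_+\quad\text{and}\quad\ip{u}{Y}-\sigma Z_-,
 \qquad\text{where}\quad
 Z_\pm=\frac{Z-a_\pm\eps N}{\sqrt{1+a_\pm^2\eps^2}}.
\end{equation}
Each \(Z_\pm\) is a standard Gaussian independent of \(Y\). So the new vector
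has a covariance \(G_\eps\in\cE_n\), and \(G_\eps\to G\) as \(\eps\to0\).

\begin{lemma}\label{lem:flat}
As \(\eps\to0\),
\[
 F_{G_\eps}(t)-F_G(t)=\E\bigl[m(\eps N)-m(0)\bigr]+o(\eps^2).
\]
\end{lemma}

\begin{proof}
Condition on \(Y=y\) and \(N=w\), and abbreviate \(r=r(y)\), \(I=I_0(y)\), and
\(I'=I_{\eps w}(y)\). The two new constraints \(Z_+\le r\) and \(Z_-\ge-r\)
say that \(Z\) lies in
\[
 I''=\Bigl[-r\sqrt{1+a_-^2\eps^2}+a_-\eps w,\ \
            r\sqrt{1+a_+^2\eps^2}+a_+\eps w\Bigr].
\]
Thus \(F_{G_\eps}(t)-F_G(t)\) is the expectation of
\(\int_{C_y}(\ind_{I''}-\ind_I)\varphi(z)\,dz\), while
\(\E[m(\eps N)-m(0)]\) is the expectation of
\(\int_{C_y}(\ind_{I'}-\ind_I)\varphi(r)\,dz\). Their difference is
\(\E R_\eps(Y,N)\), where
\[
 R_\eps(y,w)=\int_{C_y}(\ind_{I''}-\ind_{I'})\,\varphi(z)\,dz
 +\int_{C_y}(\ind_{I'}-\ind_{I})\bigl(\varphi(z)-\varphi(r)\bigr)\,dz.
\]
The indicators of two intervals, empty or not, can differ only between their
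left endpoints or between their right endpoints. Since \(\varphi\) is even,
bounded by \(1\), and \(1\)-Lipschitz, this gives
\begin{equation}\label{eq:domination}
 |R_\eps(y,w)|\le\tfrac12(a_+^2+a_-^2)\,\eps^2\,\bigl(|r(y)|+w^2\bigr).
\end{equation}

Now fix \(w\) and a generic \(y\), and let \(\eps\to0\). If \(r<0\), the three
intervals are eventually empty. If \(r>0\), then by \eqref{eq:generic} the
endpoint \(\pm r\) contributes only when \(y\in P_\pm\). In that case its
contributions to the two integrals are, up to \(o(\eps^2)\),
\[
 \tfrac12a_\pm^2\eps^2\,r\varphi(r)\qquad\text{and}\qquad
 \tfrac12a_\pm^2\eps^2w^2\varphi'(r)=-\tfrac12a_\pm^2\eps^2w^2\,r\varphi(r).
\]
For either sign of \(r\), therefore,
\[
 \frac{R_\eps(y,w)}{\eps^2}\longrightarrow
 \tfrac12\,r\varphi(r)\bigl(a_+^2\ind_{P_+}(y)+a_-^2\ind_{P_-}(y)\bigr)(1-w^2).
\]
The limit has mean zero, because \(N\) is independent of \(Y\) and
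\(\E N^2=1\). By \eqref{eq:domination} and dominated convergence,
\(\E R_\eps(Y,N)=o(\eps^2)\).
\end{proof}

\section{The strict decrease}\label{sec:decrease}

We treat the cases \(P_+\ne P_-\) and \(P_+=P_-\) in turn. The first uses
Pr\'ekopa's theorem \cite[Theorem~6]{Pre}: if
\(f:\R\times\R^d\to[0,\infty)\) is log-concave, then so is
\(s\mapsto\int f(s,x)\,dx\).

\subsection{Unequal shadows}

\begin{lemma}\label{lem:unequal}
We have \(m(s)\le m(0)\) for all \(s\in\R\). If \(P_+\ne P_-\), then there are
\(\kappa,s_0>0\) such that \(m(s)\le m(0)-\kappa s^2\) for \(|s|\le s_0\).
\end{lemma}

\begin{proof}
Since \(r\) is affine, the set \(\{(s,y,z):z\in C_y\cap I_s(y)\}\) is convex
and \(\varphi(r(y))e^{-|y|^2/2}\) is log-concave. By Pr\'ekopa's theorem \(m\)
is log-concave. As \(m(0)>0\) and \(m'(0)=0\), its maximum is at \(0\).

Suppose \(P_+\ne P_-\). We repeat the argument with a slightly tilted weight.
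Each shadow is the closure of its interior, so some open ball lies in one of
them and misses the other. For a smooth nonnegative bump function supported in
this ball, the right side of \eqref{eq:first} is nonzero. Multiplying the bump
by a constant and then adding a constant, we obtain a smooth \(\psi\),
constant outside a compact set, such that
\begin{equation}\label{eq:psi}
 |\nabla\psi|\le1,\qquad
 \int\psi\,\ell_s\,d\nu=\delta s+o(s)\quad\text{with }\delta>0.
\end{equation}
Fix \(0<\eta<\delta/m(0)\), and restrict \(s\) to an interval about \(0\) on
which \(\eta|s|\sup_y\|\nabla^2\psi(y)\|_{\mathrm{op}}\le\frac12\). There the
function \(\frac12|y|^2-\eta s\psi(y)+\eta^2s^2\) is jointly convex in
\((s,y)\), since its second derivative in a direction \((\tau,\xi)\) is at
least
\[
 \tfrac12|\xi|^2-2\eta|\tau||\xi|+2\eta^2\tau^2
 =\tfrac12\bigl(|\xi|-2\eta|\tau|\bigr)^2.
\]
Pr\'ekopa's theorem now shows that
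\[
 h(s)=e^{-\eta^2s^2}\int e^{\eta s\psi}\,\ell_s\,d\nu
\]
is log-concave on that interval. By \eqref{eq:psi}, \(h(s)=m(s)+O(s^2)\), so
\(h'(0)=0\) and \(h(s)\le h(0)=m(0)\). Using \(1+x\le e^x\) and
\eqref{eq:psi} once more, we conclude that
\[
 m(s)\le e^{\eta^2s^2}m(0)-\eta s\int\psi\,\ell_s\,d\nu
 =m(0)-\eta\bigl(\delta-\eta m(0)\bigr)s^2+o(s^2).
\]
The coefficient \(\eta(\delta-\eta m(0))\) is positive by the choice of
\(\eta\).
\end{proof}

\subsection{Equal shadows}

The shadows can be equal although some \(c_k\ne0\), as happens for two
adjacent sides of a square. Convexity alone handles this case.

\begin{lemma}\label{lem:equal}
If \(P_+=P_-\) and \(r(y)>0\), then one of the intervals \(C_y\) and
\(I_0(y)\) contains the other.
\end{lemma}

\begin{proof}
Write \(P\) for the common shadow. If \(y\in P\), then \(C_y\) contains both
endpoints of \(I_0(y)\), and hence all of it.

Let \(y\notin P\), and let \(y_1\) be the last point of the closed set \(P\)
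on the segment from \(y_0\) to \(y\). The affine function \(r\) is positive on
this segment. Suppose \(C_y\) contains some \(z>r(y)\). Since \(y_1\in P_-\),
the segment from \((y_1,-r(y_1))\) to \((y,z)\) lies in \(C\). It starts
strictly below the graph of \(r\) and ends strictly above it. The crossing
point projects to a point of \(P_+\) strictly between \(y_1\) and \(y\),
contrary to the choice of \(y_1\). Exchanging the signs excludes \(z<-r(y)\).
Hence \(C_y\subset I_0(y)\).
\end{proof}

\subsection{Proof of the proposition}\label{sec:end}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
We show that \(F_{G_\eps}(t)<F_G(t)\) for all small \(\eps>0\). If
\(P_+\ne P_-\), then Lemmas~\ref{lem:flat} and~\ref{lem:unequal} give
\[
 F_{G_\eps}(t)-F_G(t)
 \le-\kappa\eps^2\,\E\bigl[N^2\ind_{\{|N|\le s_0/\eps\}}\bigr]+o(\eps^2)
 =-\kappa\eps^2+o(\eps^2).
\]

If \(P_+=P_-\), then \(a_+=a_-\), and so \(Z_+=Z_-\) in \eqref{eq:rotation}.
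For every \(y\),
\begin{equation}\label{eq:nested}
 \PP\{Z\in C_y,\ Z_+\in I_0(y)\}
 \le\min\{\gamma_1(C_y),\gamma_1(I_0(y))\}
 =\gamma_1\bigl(C_y\cap I_0(y)\bigr).
\end{equation}
The equality is Lemma~\ref{lem:equal} when \(r(y)>0\), and all three terms
vanish otherwise. Against \(\gamma_{n-1}\), the first term integrates to
\(F_{G_\eps}(t)\) and the last to \(F_G(t)\). It remains to see that the
inequality is strict on the ball \(|y|<t\).

For such \(y\), both intervals contain a neighborhood of \(0\). The interval
\(I_0(y)\) is bounded, and \(C_y\) lies in a half-line because some
\(c_k\ne0\), by \eqref{eq:ck} and the hypothesis. The pair \((Z,Z_+)\) has a
positive density on \(\R^2\). Hence each of the events \(\{Z\in C_y\}\) and
\(\{Z_+\in I_0(y)\}\) occurs without the other with positive probability, and
the inequality in \eqref{eq:nested} is strict.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:local} are now proved.

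\section{An open problem}\label{sec:open}

Mulgund asks for the minimizers of \(F_G(t)\) among matrices of rank at most
\(d\), where \(3\le d\le n-2\) \cite[Problem~7.2]{Mul}. Our argument does not
apply there, because the rotation \eqref{eq:rotation} brings in the new
variable \(N\) and may raise the rank by one. We do not know a rank-preserving
substitute.

\end{document}
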